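\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Lef}{\mathrm{Lef}}
\newcommand{\mn}{\mathrm{min}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\sF}{\mathsf F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\bG}{\mathbf G}

\begin{document}
\title[A trace identity for the monodromy operator]{A trace identity for the
monodromy operator in the Local Langlands Correspondence for $\GL_n$}
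\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scholze characterized the semisimplified Local Langlands Correspondence for
$\GL_n$ over a $p$-adic field by the traces of test functions coming from
deformation spaces of $p$-divisible groups. We split these functions, by a local
geometric procedure, into pieces whose traces give the graded pieces of the
monodromy filtration. This characterizes the full Weil--Deligne representation.

The identity is proved for $\varpi$-divisible $\cO$-modules of every dimension
$d$, that is, for all exterior powers. For $d=1$ and $d=n-1$ the pieces come from
the monodromy filtration of the nearby cycles. We show that for $2\le d\le n-2$
this filtration gives the wrong answer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper extends Scholze's geometric characterization of the Local Langlands
Correspondence, \cite{Sch1}, from representations of the Weil group to
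Weil--Deligne representations.

Let $F/\Q_p$ be a finite extension, with integers $\cO$, uniformizer $\varpi$ and
residue field $\kappa$ of order $q$. Let $F_r$, $\cO_r$, $\kappa_r$ be the
unramified extensions of degree $r$. Put $G=\GL_n(F)$, $K=\GL_n(\cO)$ and
$K_r=\GL_n(\cO_r)$. Fix $1\le d\le n-1$ and put $\delta=d(n-d)$. An element
\[
\beta\in Y_r=K_r\,\mathrm{diag}(\varpi 1_d,1_{n-d})\,K_r
\]
defines a $\varpi$-divisible $\cO$-module $H_\beta$ of height $n$ and dimension
$d$ over $\kappa_r$. Let $R\psi_\beta$ be the cohomology of the generic fibre of
its deformation space, in the limit over all level structures. Throughout,
$\tau\in W_F$ lifts the $r$-th power of geometric Frobenius for some $r\ge1$, and
$h\in C_c^\infty(K)$. Scholze's test function is supported on $Y_r$, where
\[
\phi_{\tau,h}(\beta)=\tr(\tau\times h^\vee\,|\,[R\psi_\beta]),\qquad
h^\vee(g)=h({}^tg^{-1}).
\]
Let $f_{\tau,h}\in C_c^\infty(G)$ be associated to it, in the sense that its
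orbital integrals match the twisted orbital integrals of $\phi_{\tau,h}$,
\cite{AC}. Write $\WD(\pi)$ for the Frobenius-semisimple Weil--Deligne
representation attached to an irreducible smooth representation $\pi$ of $G$. Then
\begin{equation}\label{SS}
\tr(f_{\tau,h}|\pi)=q^{r\delta/2}\,\tr(\tau|\Lambda^d\WD(\pi))\,\tr(h|\pi).
\end{equation}
For $d=1$ this is the main theorem of \cite{Sch1}, Theorem 1.2. For general $d$ it
is due to Scholze--Shin, \cite[\S8]{SS}.\footnote{We use the parametrization by
$\beta$ from \cite{Sch1}. It differs from the one in \cite{Sch2}, \cite{SS} by
the inverse transpose, cf. \cite[\S7]{Sch1}, which turns their $r_{-\mu}$ into
$\Lambda^d$.}

The identity \eqref{SS} does not see the monodromy operator $N$. Let $\gr_k$
denote the graded pieces of the monodromy filtration, indexed so that $N$ lowers
$k$ by $2$. A Frobenius-semisimple Weil--Deligne representation is determined by
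the $W_F$-representations $\gr_k$. We therefore look for a geometric decomposition
of $\phi_{\tau,h}$ that isolates each $\gr_k$.

In Section \ref{Def} we define functions $\phi^k_{\tau,h}$ for $k\in\Z$. The
definition is local. It uses the nearby cycles, Verdier duality, Frobenius weights
and the minimal isogeny of a $\varpi$-divisible $\cO$-module, and it makes no
reference to representations of $G$.

\begin{thm}\label{T1}
The functions $\phi^k_{\tau,h}$ lie in $C_c^\infty(\GL_n(F_r))$ and vanish for
almost all $k$. Their sum has the same twisted orbital integrals as
$\phi_{\tau,h}$. If $h$ is $\Q$-valued, they are $\Q$-valued and independent of
$\ell$.
\end{thm}

Let $f^k_{\tau,h}\in C_c^\infty(G)$ be associated to $\phi^k_{\tau,h}$. By a
\emph{standard module} we mean a normalized induction
$\pi_1\times\dots\times\pi_t$ of essentially square-integrable representations,
and we attach $\bigoplus\WD(\pi_i)$ to it. Every generic irreducible
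representation, in particular every tempered one, is a standard module. Our main
theorem is the following.

\begin{thm}\label{T2}
{\rm(a)} For every standard module $\pi$ and all $\tau$, $h$, $k$,
\begin{equation}\label{Main}
\tr(f^k_{\tau,h}|\pi)=q^{r\delta/2}\,\tr(\tau|\gr_k\Lambda^d\WD(\pi))\,\tr(h|\pi).
\end{equation}

{\rm(b)} Let $\pi$ be any irreducible smooth representation. Let $h_\pi$ have
trace $1$ on the Schneider--Zink type of $\pi$ and trace $0$ on all other
irreducible representations of $K$. Then $\tr(h_\pi|\pi)=1$, and \eqref{Main}
holds for $h=h_\pi$ and all $\tau$, $k$. In particular, the functions for $d=1$
determine $\WD(\pi)$, including $N$, for every $\pi$.

{\rm(c)} Let $d=1$. An irreducible $\pi$ satisfies \eqref{Main} for all $\tau$,
$h$, $k$ if and only if it is generic.
\end{thm}

Summing over $k$ recovers \eqref{SS}. The restriction in (c) cannot be avoided by
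another choice of functions, since the traces on standard modules determine all
traces.

There is a more obvious candidate for $\phi^k_{\tau,h}$. Up to a shift, the
nearby cycles form a perverse sheaf, which has a monodromy filtration of its own.
Let $\tilde\phi^k_{\tau,h}(\beta)$ be the trace of $\tau\times h^\vee$ on the
stalk at $H_\beta$ of its $k$-th graded piece, shifted back. We determine exactly
when this candidate works.

\begin{thm}\label{T3}
{\rm(a)} If $d=1$ or $d=n-1$, then $\tilde\phi^k_{\tau,h}=\phi^k_{\tau,h}$.

{\rm(b)} If $2\le d\le n-2$, then the analogue of \eqref{Main} for
$\tilde\phi^4_{\tau,h}$ fails for some $\tau$, $h$ and some tempered $\pi$.
\end{thm}

For example, let $n=2$, and let $h$ single out the Steinberg representation of
$\GL_2(\kappa)$. If $B_r\subset Y_r$ is the supersingular locus, then
$\phi^0=1_{Y_r}$, $\phi^{-1}=-1_{B_r}$ and $\phi^1=-q^r1_{B_r}$. The traces on
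the Steinberg representation of $G$ are $0$, $1$ and $q^r$. On an unramified
principal series only $\phi^0$ contributes.

We now indicate the proof. For tempered $\pi$, the piece $\gr_k$ is singled out by
the absolute values of the Frobenius eigenvalues, as in \cite{TY}. So we need a
notion of weight for sheaves on the moduli of $\varpi$-divisible $\cO$-modules
which is respected by the pairing with every tempered character. This pairing sums
over isogeny classes. For $2\le d\le n-2$ these can have positive dimension, and
their cohomology carries weights of its own. We account for this by first pushing
forward to Oort's minimal groups, and then applying a recursion of
Kazhdan--Lusztig type, \cite{KL}. Casselman's criterion bounds the absolute values
from above. The bound from below follows from the fact that Verdier duality
corresponds to passing to the contragredient, Theorem \ref{Duality}, which we
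prove by counting points on a Shimura variety. The outcome, Theorem \ref{Purity},
applies to all mixed sheaves.

Let us compare with earlier work. The function field version of \eqref{SS} in
\cite{LH} and the construction of Fargues--Scholze, \cite{FS}, also concern
semisimple parameters. Dat, \cite{Dat}, realizes $N$ for elliptic representations
in a derived category. The closest result is Boyer's description, \cite{Boyer}, of
the monodromy filtration of the nearby cycles for $d=1$, which builds on
\cite{HT}. The case $d=1$ of Theorem \ref{T2} can presumably also be extracted
from his explicit formulas. We use his work only in Theorem \ref{T3}(a). For
$2\le d\le n-2$ we know of no such description at arbitrary level; at Iwahori
level, see G\"ortz--Haines, \cite{GH}. Our weights are meant to imitate a weight
filtration on the stack of isocrystals, cf. \cite{Zhu}, but we do not use sheaves
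on that stack.

The Local Langlands Correspondence and \eqref{SS} are inputs to our argument. As
in \cite{Sch1}, the function $h$ is supported on $K$. We do not treat the more
general EL data of \cite{SS}, in which several embeddings of $F$ occur in the Lie
algebra.

Sections \ref{Sheaves} and \ref{Minimal} set up the geometry, and Section
\ref{Traces} computes traces on representations. The test functions are defined,
and Theorem \ref{T1} is proved, in Section \ref{Def}. Section \ref{Global}
contains the global argument. Theorems \ref{T2} and \ref{T3} are proved in
Sections \ref{Proof} and \ref{Mono}.

{\bf Notation.} We fix $\ell\ne p$ and $\Ql\cong\mathbb C$. The arithmetic
Frobenius of the completed maximal unramified extension $\breve F$ is $\sigma$.
Principal congruence subgroups are written $K(m)$, $K_r(m)$. The standard maximal
compact subgroups have volume $1$. Dieudonn\'e modules are the relative ones of
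\cite[\S2]{Sch1}, and $\sF$ is their Frobenius; for $H_\beta$ it is
$\beta\sigma$.

\section{Sheaves on the moduli of truncated $\cO$-modules}\label{Sheaves}

Let $\cB_m$ be the stack over $\cO$ of $m$-truncated $\varpi$-divisible
$\cO$-modules of height $n$ whose fibres in characteristic $p$ have dimension $d$.
We use the following facts from Faltings' theory, \cite{Fa}, as in the proof of
\cite[Theorem 2.4]{Sch1}; for $F=\Q_p$ see \cite{Il}.

The stack $\cB_m$ is algebraic, of finite type, and smooth of relative dimension
$0$. The truncation maps $\cB_{m+1}\to\cB_m$ are smooth, and the deformation space
of a $\varpi$-divisible $\cO$-module is formally smooth over $\cB_m$. Over finite
fields and over $\bar\kappa$, the objects of $\cB_m$ are truncations of
$\varpi$-divisible $\cO$-modules, and are classified by truncated Dieudonn\'e
modules. Thus
\begin{equation}\label{points}
\cB_m(\kappa_s)=\big[\,(K_s(m)\backslash Y_s/K_s(m))\,\big/\,\GL_n(\cO_s/\varpi^m)\,\big],
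\end{equation}
where the group acts by $\sigma$-conjugation.

On the special fibre of $\cB_m$ \emph{we add $\delta$ to all dimensions}, and we
normalize perversity and Verdier duality $D$ accordingly. They then commute with
pullback to any $\delta$-dimensional scheme that is smooth over this special
fibre. Fix $r\ge1$.

\begin{definition}
A mixed complex $A$ on $\cB_m\otimes\kappa_r$ gives a sequence
$[A]=([A]_j)_{j\ge1}$ of functions $[A]_j\in C_c^\infty(Y_{rj})$. The value
$[A]_j(\beta)$ is the alternating trace of geometric Frobenius on the stalk at
$H_\beta[\varpi^m]$. Let $\cK$ be the group of all such sequences, for all $m$.
\end{definition}

Complexes with the same trace functions have the same class in the Grothendieck
group of any smooth chart, \cite[1.1.2]{La}. Every point over a finite field lifts
to some chart. Hence $D[A]=[DA]$ is a well-defined involution of $\cK$.

Let $u$ be the $\GL_n(\cO/\varpi^m)$-torsor of level structures over the generic
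fibre of $\cB_m$, and put $\Psi_m=R\psi(u_*\Ql)$. Then $\Psi_m[\delta]$ is
perverse. By \cite[Theorem 3.1]{Be}, the stalk of $\Psi_m$ at $H_\beta[\varpi^m]$
is $(R\psi_\beta)^{K(m)}$. For an irreducible representation $\lambda$ of
$K/K(m)$, put $\Psi(\lambda)=\mathrm{Hom}_K(\lambda,\Psi_m)$. This is compatible
with increasing $m$.

The element $\tau$ defines a section
$\mathrm{Gal}(\bar\kappa/\kappa_r)\to\mathrm{Gal}(\bar F/F)$, and so descends
$\Psi(\lambda)$ to a complex $\Psi_\tau(\lambda)$ over $\kappa_r$. This complex is
mixed: apply \cite[Theorem 10.1]{GH} to the normalization of a chart in $u$. For
all $j\ge1$ we have
\begin{equation}\label{isotypic}
\phi_{\tau^j,h}=\sum_\lambda\tr(h^\vee|\lambda)\,[\Psi_\tau(\lambda)]_j .
\end{equation}

\section{Minimal isogenies}\label{Minimal}

Let $b$ run through the finite set of Newton polygons of height $n$ and dimension
$d$, with slopes $\nu_1,\dots,\nu_n\in[0,1]$. Put
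\[
\delta_b=\sum_{i<j}|\nu_i-\nu_j|.
\]
Let $E_b=\bigoplus_\nu E_\nu$ be the corresponding isocrystal over $\breve F$,
with its slope decomposition, and let $J_b$ be its automorphism group. It is an
inner form of the Levi subgroup $L_b=\prod_\nu\GL_{\dim E_\nu}(F)$ of $G$.

A \emph{Dieudonn\'e lattice} in $E_b$ is a lattice stable under $\sF$ and
$\varpi\sF^{-1}$. It is \emph{minimal} if it is a direct sum of lattices
$M_\nu\subset E_\nu$, where $M_\nu$ is stable under all $\sF^i\varpi^j$ with
$i,j\in\Z$ and $i\nu+j\ge0$. For $F=\Q_p$ this notion is due to Oort, \cite{Oo},
and the next lemma is in \cite{Yu} and \cite[\S5.4]{LNV}.

\begin{lem}\label{MinLat}
The minimal lattices form a single $J_b$-orbit. Every Dieudonn\'e lattice $M$ lies
in a unique smallest minimal lattice $M^{\mn}$. There is a constant $c_0$ with
$\varpi^{c_0}M^\mn\subset M$ for all $M$.
\end{lem}

\begin{proof}
Let $\nu=a/e$ in lowest terms. Put $T=\sF^e\varpi^{-a}$ and $\Pi=\sF^i\varpi^j$,
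where $ia+je=1$. A lattice in $E_\nu$ is minimal if and only if it is stable under
$T^{\pm1}$ and $\Pi$. Such a lattice is generated by its $T$-invariants. These
form a lattice in $E_\nu^T$ for $\cO_e[\Pi]$, the maximal order of a division
algebra. Lattices over this order are free, which gives the first claim.

The second claim holds because minimality is preserved by intersections and by
scaling. By \cite{RZ}, there are finitely many $J_b$-orbits of bounded sets, each
of the form $\{M:\varpi^{c}M'\subset M\subset M'\}$, that cover all Dieudonn\'e
lattices. After enlarging $c$ we may take the $M'$ minimal. Then $M^\mn\subset M'$,
which gives the third claim.
\end{proof}

By uniqueness, $M\mapsto M^\mn$ commutes with all isomorphisms and descends to
finite fields. We also need a well-known approximation result.

\begin{lem}\label{Approx}
There is a constant $c$ with the following property. For $m\ge1$, any isomorphism
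$H[\varpi^{m+c}]\cong H'[\varpi^{m+c}]$ over $\bar\kappa$ agrees on the
$\varpi^m$-torsion with an isomorphism $H\cong H'$.
\end{lem}

\begin{proof}
The map $x\mapsto x-\sF x\sF^{-1}$ on $\mathrm{End}_{\breve F}(E_b)$ is surjective
and open. By Lemma \ref{MinLat} we can choose $c\ge1$ so that, for all $b$ and all
Dieudonn\'e lattices $M$, the image of $\mathrm{End}(M)$ contains
$\varpi^{c-1}\mathrm{End}(M)$. Here $\mathrm{End}(M)$ denotes all linear
endomorphisms.

Lift the given isomorphism to an isomorphism of the underlying modules. The second
Frobenius becomes $(1+y)\sF$ with $y\in\varpi^{m+c-1}\mathrm{End}(M)$. Write
$y=x-\sF x\sF^{-1}$ with $x\in\varpi^m\mathrm{End}(M)$. Conjugation by $1+x$
replaces $y$ by $(1+x)^{-1}y(x-y)\in\varpi^{2m+c-1}\mathrm{End}(M)$. Now iterate.
\end{proof}

From now on $m>c$. The $\bar\kappa$-points of $\cB_m$ then correspond to
isomorphism classes of $\varpi$-divisible $\cO$-modules. Each of them is a locally
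closed substack, which we call a \emph{leaf}.

Fix a minimal lattice $M_b$, defined over $\kappa$, as a sum of modules with
generators $v_i$ satisfying $v_{i+e}=\varpi v_i$ and $\sF v_i=v_{i+a}$. Let $H_b$
be the corresponding $\varpi$-divisible $\cO$-module. Let $K_b\subset J_b$ be the
stabilizer of $M_b$, a maximal compact subgroup, and put
\[
\Gamma_b=K_b\rtimes\mathrm{Gal}(\bar\kappa/\kappa_r).
\]
This group acts semilinearly on $M_b$. Put $\Phi=\sigma^{-r}\in\Gamma_b$ and
$\Gamma_b^j=K_b\Phi^j$. For $j\ge1$, the forms of $M_b$ over $\kappa_{rj}$ are the
modules of invariants $M_b^s$, for $s\in\Gamma_b^j$ up to $K_b$-conjugacy.

Let $R_b$ be the Grothendieck group of continuous finite-dimensional
$\Ql$-representations of $\Gamma_b$ on which the eigenvalues of $\Phi$ are
$q^r$-Weil numbers. On such a representation $K_b$ acts through a finite quotient.
If it is irreducible, a power of $\Phi$ therefore acts by a scalar. We grade $R_b$
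by saying that $V$ has \emph{weight $w$} if the eigenvalues of $\Phi$ have
absolute value $q^{r(w-\delta_b)/2}$. The involution $V^*=V^\vee(\delta_b)$ takes
weight $w$ to weight $-w$.

For $V\in R_b$, let $[V]_j$ be the function with value $\tr(s|V)$ at $M_b^s$, and
value $0$ at all other Dieudonn\'e modules. Then $[V]\in\cK$. Indeed, let $V$ be a
representation on which $K_b$ acts through its image $\bar K$ in
$\mathrm{Aut}(H_b[\varpi^m])$. By Lemma \ref{Approx}, $\bar K$ is a quotient of the
component group of $\mathrm{Aut}(H_b[\varpi^{m+c}])$. So $V$ defines a lisse sheaf
on the leaf of $H_b$ in $\cB_{m+c}$, and we extend it by zero. The traces of the
elements of $\Gamma_b^j$, $j\ge1$, determine $V$, so we get a subgroup
\[
\cK^\mn=\bigoplus_bR_b\subset\cK .
\]

For $x\in\cK$, define $\mn_!x$ by
\[
(\mn_!x)_j(M')=\sum_{M^\mn=M'}x_j(M).
\]
Here $M'$ is a Dieudonn\'e module over $\kappa_{rj}$, and $M$ runs through
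Dieudonn\'e sublattices over $\kappa_{rj}$. The sum is empty unless $M'$ is
minimal.

\begin{prop}\label{Push}
We have $\mn_!x\in\cK^\mn$. The functions $x_j$ and $(\mn_!x)_j$ have the same
twisted orbital integrals.
\end{prop}

\begin{proof}
The Dieudonn\'e lattices between $\varpi^{c_0}M_b$ and $M_b$ are the points of a
projective $\kappa$-scheme, which parametrizes isogenies $H_b\to H$ with kernel
killed by $\varpi^{c_0}$. Remove the closed subsets $\{M\subset M'\}$ for the
finitely many minimal $M'$ with $\varpi^{c_0}M_b\subset M'\subsetneq M_b$. We
obtain a scheme
\[
Z_b=\{M: M^\mn=M_b\}.
\]
It maps to $\cB_m$. The group $K_b$ acts on $Z_b$, together with the universal
$H[\varpi^m]$, through a finite quotient. If $x=[A]$, then
\begin{equation}\label{xb}
x_b=\sum_i(-1)^iH^i_c(Z_b\otimes\bar\kappa,A)
\end{equation}
lies in $R_b$ by Deligne's theorem on weights. The trace formula for the twists of
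$Z_b$ by the elements $s\in\Gamma^j_b$ gives $\mn_!x=\sum_b[x_b]$.

The twisted orbital integral of $x_j$ at $\beta$ is
$\sum_Mx_j(M)/\mathrm{vol}(I_M)$. Here $I$ is the twisted centralizer, $M$ runs
through the $I$-orbits of Dieudonn\'e lattices in $(F_{rj}^n,\beta\sigma)$, and
$I_M$ is the stabilizer. The second claim follows, since $M\mapsto M^\mn$ is
$I$-equivariant with finite fibres.
\end{proof}

\section{Traces on representations}\label{Traces}

Let $z_b$ be the central element of $L_b$, and of $J_b$, that acts by
$\varpi^{n!\nu}$ on the block of slope $\nu$. Let $P_b$ be the parabolic subgroup
with Levi $L_b$ whose unipotent radical is contracted by $z_b$. For a
representation $\pi$ of $G$ of finite length, let $\pi_b$ be its normalized
Jacquet module along $P_b$. By \cite{DKV}, \cite{Ba}, there is a virtual
representation $\rho_b(\pi)$ of $J_b$ whose character agrees with that of $\pi_b$
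on corresponding regular classes. This is a form of the operation $\mathrm{Red}$
of \cite{HT} and \cite{Shin}.

For $s\in\Gamma_b^j$, put $\gamma(s)=\sF^{rj}s\in J_b$. This defines a
homomorphism $\bigcup_{j\in\Z}\Gamma_b^j\to J_b$, through which we let $K_b$ and
$\Phi$ act on $\rho_b(\pi)$. For $x\in\cK$ and \emph{any} $j\in\Z$, put
\begin{equation}\label{pairing}
\langle x,\pi\rangle_j=\sum_bq^{rj\delta_b/2}\,
\tr\big(\Phi^j\,\big|\,(x_b\otimes\rho_b(\pi))^{K_b}\big).
\end{equation}
Thus $\langle x,\pi\rangle_j=\sum_\alpha n_\alpha\alpha^j$ for a unique finitely
supported family of integers $n_\alpha$, $\alpha\in\mathbb C^\times$. We call the
$\alpha$ with $n_\alpha\ne0$ the \emph{eigenvalues} of $\langle x,\pi\rangle$.

\begin{prop}\label{Char}
If $j\ge1$ and $f$ is associated to $x_j$, then
$\tr(f|\pi)=\langle x,\pi\rangle_j$.
\end{prop}

\begin{proof}
By Proposition \ref{Push} we may assume that $x=[V]$ with $V\in R_b$. Define
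$\psi\in C_c^\infty(J_b)$ by $\psi(\gamma(s))=\tr(s|V)$ for $s\in\Gamma^j_b$, and
by $0$ elsewhere.

Suppose that $f$ has a nonzero orbital integral at a regular element $\gamma$.
Then $\gamma$ is the norm of an element whose isocrystal is $E_b^s$ for some
$s\in\Gamma_b^j$. So $\gamma$ has the same characteristic polynomial as
$\gamma(s)$. Conversely, fix $s$ with $\gamma(s)$ regular, and let
$\gamma\in L_b$ correspond to $\gamma(s)$. The minimal lattices of $E_b^s$ come
from the lattices $gM_b$ with $g^{-1}\gamma(s)g\in\gamma(\Gamma_b^j)$. The value
of $[V]_j$ on such a lattice is $\psi(g^{-1}\gamma(s)g)$. Hence
\[
O_\gamma^G(f)=O_{\gamma(s)}^{J_b}(\psi).
\]

The eigenvalues of $\gamma(s)$ on $E_\nu$ have valuation $rj\nu$. So distinct
regular classes of $J_b$ meeting $\gamma(\Gamma_b^j)$ give distinct classes of
$G$. Moreover $P_b$ is the parabolic contracted by $\gamma$, and its modulus
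character has the value $q^{-rj\delta_b}$ at $\gamma$. For the Weyl discriminants
we get $|D_G(\gamma)|=q^{rj\delta_b}|D_{L_b}(\gamma)|$, and Casselman's theorem,
\cite{Ca}, reads
\begin{equation}\label{Cass}
|D_G(\gamma)|^{1/2}\,\Theta_\pi(\gamma)=
|D_{L_b}(\gamma)|^{1/2}\,\Theta_{\rho_b(\pi)}(\gamma(s)).
\end{equation}
The Weyl integration formulas for $G$ and $J_b$ now give
\[
\tr(f|\pi)=q^{rj\delta_b/2}\tr(\psi|\rho_b(\pi)).
\]
The last trace is that of $\Phi^j$ on $(V\otimes\rho_b(\pi))^{K_b}$.
\end{proof}

The function $\psi$ makes sense for all $j\in\Z$, and it can be transferred to
$L_b$, \cite{DKV}. Composition with a Jacquet functor preserves the class of
linear forms given by traces of functions, \cite{BDK}. So for every $j\in\Z$ we
can choose $f_{x,j}\in C_c^\infty(G)$ with
\[
\tr(f_{x,j}|\pi)=\langle x,\pi\rangle_j\quad\text{for all }\pi .
\]
For $j\ge1$ we take it to be associated to $x_j$. Outside a finite set of
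Bernstein components, independent of $j$, all these traces vanish. Indeed, only
finitely many components of $J_b$ contribute to \eqref{pairing}, and the cuspidal
support of a constituent of $\rho_b(\pi)$ determines that of an irreducible $\pi$.

\begin{lem}\label{Upper}
If $\mn_!x$ has weights $\le w$ and $\pi$ is irreducible and tempered, then the
eigenvalues of $\langle x,\pi\rangle$ have absolute value at most $q^{rw/2}$.
\end{lem}

\begin{proof}
We have $\gamma(\Phi)^{n!}=z_b^r$. By Casselman's criterion, $z_b$ acts on each
constituent of $\pi_b$ by a scalar of absolute value at most $1$. The same then
holds for $\rho_b(\pi)$. The eigenvalues of $\Phi$ on $x_b$ have absolute value at
most $q^{r(w-\delta_b)/2}$. Now use \eqref{pairing}.
\end{proof}

\begin{lem}\label{Dim}
Every leaf with Newton polygon $b$ has dimension $\delta_b$. For $V\in R_b$,
\[
\mn_!D[V]\in[V^*]+\bigoplus_{\delta_{b'}<\delta_b}R_{b'}.
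\]
\end{lem}

\begin{proof}
The first claim is the dimension formula of Oort and Chai; we deduce it for
general $F$. Enlarging $r$, let the leaf be that of $M\in Z_b(\kappa_r)$, and let
$x$ be its characteristic function. Then $x_b$ is the permutation representation
on the orbit $K_bM$. Proposition \ref{Char} for the trivial representation gives
$\int x_j(\beta)\,d\beta=q^{rj\delta_b}$.

Each double coset in \eqref{points} consists of $q^{s\delta}$ single cosets. So
the number of $\kappa_{rj}$-points of the leaf, weighted by automorphisms, is
$q^{rj(\delta_b-\delta)}$. By Lang's theorem this number is $q^{-rja}(1+o(1))$,
where $a$ is the dimension of the automorphism group of the point. Hence the leaf
has dimension $\delta-a=\delta_b$.

It follows that $D[V]$ agrees with $[V^*]$ on the leaf of $H_b$. The difference is
supported on the boundary of this leaf, which consists of leaves of smaller
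dimension. Finally, $\mn_!$ preserves Newton polygons.
\end{proof}

\section{Definition of the test functions}\label{Def}

Write $\bar D=\mn_!\circ D:\cK^\mn\to\cK^\mn$, and put
\[
\cP_w=\{x\in\cK^\mn: x\text{ has weights}\le w,\ \bar Dx\text{ has weights}\le-w\}.
\]

\begin{prop}\label{Dec}
We have $\cK^\mn=\bigoplus_{w\in\Z}\cP_w$.
\end{prop}

\begin{proof}
Let $V\in R_b$ have weight $w$. We construct an element of $\cP_w$ that differs
from $[V]$ only by terms with $\delta_{b'}<\delta_b$. Start with $x=[V]$, and go
through these $b'$ in order of decreasing $\delta_{b'}$. Let $U$ be the part of
$(\bar Dx)_{b'}$ of weights $>-w$, and replace $x$ by $x-[U^*]$. The weights of
$U^*$ are $<w$. By Lemma \ref{Dim}, this step removes $U$ from $\bar Dx$, and
otherwise changes only components $b''$ with $\delta_{b''}<\delta_{b'}$. At the
end, $x\in\cP_w$. By induction on $\delta_b$, the $\cP_w$ generate $\cK^\mn$.

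Suppose that $\sum_wx^w=0$, with $x^w\in\cP_w$ not all zero. Choose $b$ with
$\delta_b$ maximal such that some $x^w_b\ne0$. Then $(\bar Dx^w)_b=(x^w_b)^*$ for
all $w$. So $x^w_b$ has weight exactly $w$, and $\sum_wx^w_b=0$ forces all $x^w_b$
to vanish. This is a contradiction.
\end{proof}

\begin{definition}
For $x\in\cK$, let $p_w(x)$ be the component of $\mn_!x$ in $\cP_w$. Put
\[
\phi^k_{\tau,h}=\sum_\lambda\tr(h^\vee|\lambda)\;p_{\delta+k}([\Psi_\tau(\lambda)])_1 .
\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{T1}]
The first two assertions follow from \eqref{isotypic} and Propositions \ref{Push}
and \ref{Dec}. For the last, let $\iota:\Ql\cong\bar\Q_{\ell'}$ be any
isomorphism, where $\ell'\ne p$ may equal $\ell$. The corresponding assertion for
$\phi_{\tau,h}$ is known, \cite[Theorem 1.1]{Sch1}, \cite[\S4]{Sch2}. So $\iota$
carries $[\Psi_\tau(\lambda)]$ to $[\Psi_\tau(\iota\lambda)]$.

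The proof of Proposition \ref{Dec} computes $p_w$ by finitely many applications of
$\mn_!$, of $D$, of $V\mapsto V^*$, and of the projections to the graded pieces of
the $R_b$. Each of these preserves pairs of elements related by $\iota$. For $D$
this is Gabber's theorem, \cite{Fu}, applied on charts; for the others it is
clear. Hence $\iota\phi^k_{\tau,h}=\phi^k_{\tau,\iota h}$ for all $\iota$, which
gives the claim.
\end{proof}

\section{Counting points and Verdier duality}\label{Global}

\begin{thm}\label{Duality}
For all $x\in\cK$, all $\pi$ of finite length and all $j\in\Z$,
\[
\langle Dx,\pi\rangle_j=\langle x,\pi^\vee\rangle_{-j}.
\]
\end{thm}

We use one of the Shimura varieties of \cite{Ko}. Choose a totally real field
$\mathbb F_0$ with $\mathbb F_0\otimes\Q_p=F$, and an imaginary quadratic field
$\mathbb K$ in which $p$ splits. Let $\mathbb B$ be a central division algebra of
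degree $n$ over $\mathbb K\mathbb F_0$ with invariants $\pm1/n$ at two complex
conjugate places away from $p$, and split elsewhere. Choose an involution $*$ of
the second kind with signature $(d,n-d)$ at one real place and $(0,n)$ at the
others. Let $\bG/\Q$ be the group of $g\in\mathbb B^\times$ with
$gg^*\in\mathbb G_m$. Then $\bG(\Q_p)=G\times\Q_p^\times$.

For small $K^p\subset\bG(\mathbb A_f^p)$, let $X_{K^p}/\cO$ be the PEL moduli
space with maximal level at $p$, as in \cite[\S8]{Sch1}. The $p$-divisible group
of the universal abelian scheme has the form $H^n\times(H^n)^\vee$, and we require
$H$ to be a $\varpi$-divisible $\cO$-module of dimension $d$. This is a closed
subscheme of the model in \cite[\S5]{Sch2}, with the same generic fibre. It is
projective because $\mathbb B$ is a division algebra. By the Serre--Tate theorem,
it is smooth of relative dimension $\delta$, and the map $X_{K^p}\to\cB_m$ is
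smooth.

The Hecke correspondences away from $p$ preserve $H$. So for a complex $A$ on
$\cB_m\otimes\kappa_r$, the space
\[
H^*(A)=\varinjlim_{K^p}H^*(X_{K^p}\otimes\bar\kappa,A)
\]
carries commuting actions of $\bG(\mathbb A_f^p)$ and of the geometric Frobenius
$\Phi$ of $\kappa_r$.

For $f\in C_c^\infty(\bG(\mathbb A_f))$, let $\Lef(f)$ be the alternating trace of
$f$ on the cohomology of the Shimura variety with constant coefficients. By
\cite[\S\S3--4]{Ko},
\begin{equation}\label{LefGeom}
\Lef(f)=\sum_\gamma c(\gamma)\,SO_\gamma(f).
\end{equation}
Here $\gamma$ runs through the stable classes of $\bG(\Q)$ that are elliptic in
$\bG(\mathbb R)$, and $c(\gamma)\ne0$. Let $e_j$ be the characteristic function of
$q^{-rj}\Z_p^\times$.

\begin{prop}\label{Count}
There is a constant $C\ne0$ such that for all mixed $A$, with $x=[A]$, all
$f^p\in C_c^\infty(\bG(\mathbb A_f^p))$ and all $j\in\Z$,
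\[
\tr(\Phi^j\times f^p|[H^*(A)])=C\cdot\Lef(f_{x,j}^\vee\times e_j\times f^p).
\]
\end{prop}

\begin{proof}
First let $j\ge1$. We may take $f^p$ to be a Hecke operator of level $K^p$. The
scheme $X_{K^p}$ is proper and the Hecke correspondence is \'etale. By
\cite[Theorem 2.3.2]{Va}, the left side is $\sum_yx_j(H_y)$. Here $y$ runs through
the fixed points of the correspondence twisted by $\Phi^j$, and $H_y$ is the
$\varpi$-divisible $\cO$-module over $\kappa_{rj}$ defined by $y$.

Sums of this kind are evaluated, following Kottwitz, in \cite[\S9]{Sch1} for
$d=1$, and in \cite[\S\S6--7]{Sch2}, \cite[\S5]{SS} in general. The description of
the fixed points turns the sum into a sum over Kottwitz triples, and
pseudostabilization turns that into a constant multiple of \eqref{LefGeom}. The
function used there to weight the fixed points is $\phi_{\tau,h}$. In these two
steps it enters only as a locally constant, compactly supported function of the
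Dieudonn\'e module, through its twisted orbital integrals. We may therefore use
$x_j$, extended by zero, in its place. By the change of parametrization in
\cite[\S7]{Sch1}, the associated function on $\bG(\Q_p)$ is
$f_{x,j}^\vee\times e_j$. This proves the formula for $j\ge1$.

As functions of $j\in\Z$, both sides are finite linear combinations of
exponentials $\alpha^j$. For the left side this holds because $\Phi$ commutes with
$f^p$. For the right side it follows from \eqref{pairing} by decomposing the
cohomology under $\bG(\mathbb A_f)$. Only finitely many representations
contribute, as their level is bounded independently of $j$. So the formula holds
for all $j$.
\end{proof}

\begin{lem}\label{Separate}
Let $f\in C_c^\infty(G)$ and $j\in\Z$. If $\Lef(f\times e_j\times f^p)=0$ for all
$f^p$, then all regular orbital integrals of $f$ vanish.
\end{lem}

\begin{proof}
Otherwise, the orbital integrals of $f\times e_j$ are nonzero on a nonempty open
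set $U$ of regular elements of $\bG(\Q_p)$. Let $\bG_1\subset\bG$ be the unitary
group. As $p$ splits in $\mathbb K$, there is $z\in\mathbb K^\times$ such that
$z^{-1}U$ meets $\bG_1(\Q_p)$. The group $\bG_1$ is a rational variety by the
Cayley transform, so it satisfies weak approximation. We obtain
$\gamma\in\bG(\Q)\cap U$ that is elliptic in $\bG(\mathbb R)$.

Let $f^p$ be the characteristic function of a compact open neighborhood of
$\gamma$. Finitely many stable classes contribute to \eqref{LefGeom}. They are
separated by their characteristic polynomials and multipliers. After shrinking the
neighborhood at one prime, only the class of $\gamma$ remains. Its contribution is
nonzero, because $f^p\ge0$ and stable conjugacy is conjugacy in $\bG(\Q_p)$. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Duality}]
Write $f^-(g)=f(g^{-1})$. Poincar\'e duality on the generic fibre gives
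$\Lef(f^-)=\Lef(f)$. Let $x=[A]$. Since $D$ commutes with pullback to the special
fibre of $X_{K^p}$, Poincar\'e duality there gives
\[
\tr(\Phi^j\times f^p|[H^*(DA)])=\tr(\Phi^{-j}\times(f^p)^-|[H^*(A)]).
\]
Apply Proposition \ref{Count} to both sides, and use $(e_{-j})^-=e_j$. We find
\[
\Lef\big((f_{Dx,j}-f_{x,-j}^-)^\vee\times e_j\times f^p\big)=0
\]
for all $f^p$. By Lemma \ref{Separate}, the functions $f_{Dx,j}$ and $f^-_{x,-j}$
have the same regular orbital integrals, hence the same traces. Finally,
$\tr(f^-|\pi)=\tr(f|\pi^\vee)$.
\end{proof}

\section{Proof of the trace identity}\label{Proof}

\begin{thm}\label{Purity}
Let $x\in\cK$, and let $\pi$ be irreducible and tempered. Write
$\langle x,\pi\rangle_j=\sum_\alpha n_\alpha\alpha^j$. Then
\[
\langle p_w(x),\pi\rangle_j=\sum_{|\alpha|=q^{rw/2}}n_\alpha\alpha^j .
\]
\end{thm}

\begin{proof}
Let $y\in\cP_w$, and let $\alpha$ be an eigenvalue of $\langle y,\pi\rangle$.
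Lemma \ref{Upper} gives $|\alpha|\le q^{rw/2}$. By Theorem \ref{Duality},
$\alpha^{-1}$ is an eigenvalue of $\langle Dy,\pi^\vee\rangle$. As $\bar Dy$ has
weights $\le-w$ and $\pi^\vee$ is tempered, Lemma \ref{Upper} also gives
$|\alpha^{-1}|\le q^{-rw/2}$. So $|\alpha|=q^{rw/2}$. The theorem follows from
$\langle x,\pi\rangle_j=\sum_w\langle p_w(x),\pi\rangle_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Both sides are linear in $h$ and depend only on the numbers
$\tr(h^\vee|\lambda)$. So assume that this number is $1$ for one $\lambda$ and $0$
for all others. By \eqref{isotypic}, Proposition \ref{Char} and \eqref{SS}, for
irreducible $\pi$ and all $j\ge1$,
\[
\langle[\Psi_\tau(\lambda)],\pi\rangle_j=
\sum_kq^{rj\delta/2}\,\tr(\tau^j|\gr_k\Lambda^d\WD(\pi))\,\tr(h|\pi).
\]
If $\pi$ is tempered, then $\Lambda^d\WD(\pi)$ comes from a representation of
$W_F\times\mathrm{SL}_2$ that is bounded on $W_F$. So the eigenvalues of $\tau$ on
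$\gr_k$ have absolute value $q^{rk/2}$. Theorem \ref{Purity} with $w=\delta+k$ and
$j=1$ now gives \eqref{Main}.

For a general standard module, twist each $\pi_i$ by an unramified character. Both
sides of \eqref{Main} are regular functions of these characters. They agree on the
Zariski dense set where all $\pi_i$ are unitary, hence everywhere.

(b) Write $S(\fm)$ for the standard module attached to a multisegment $\fm$, and
let $\pi$ be its Langlands quotient. Write $\fm'\succ\fm$ if $\fm'$ arises from
$\fm$ by one or more elementary operations, each replacing two linked segments by
their union and intersection. By \cite[Theorem 7.1]{Ze} and the Zelevinsky
involution, $\pi$ occurs once in $S(\fm)$, and the other constituents are exactly
the Langlands quotients for the $\fm'\succ\fm$. Inverting these relations gives
\begin{equation}\label{Inv}
[\pi]=[S(\fm)]+\sum_{\fm'\succ\fm}a_{\fm'}[S(\fm')],
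\end{equation}
where $a_{\fm'}<0$ if no multisegment lies strictly between $\fm$ and $\fm'$.

Let $t(\fm)$ record, for each inertial class of supercuspidal representations, the
partition formed by the lengths of the segments in this class. We order these data
by dominance, so that $\fm'\succ\fm$ implies $t(\fm')>t(\fm)$. The restriction
$S(\fm)|_K$ depends only on $t(\fm)$. For each $t$, Schneider and Zink construct
an irreducible representation $\lambda_t$ of $K$ that occurs in $S(\fm')$ only if
$t(\fm')\le t$, and occurs once if $t(\fm')=t$; see \cite[\S6]{SZ}, where the
order is reversed. The Schneider--Zink type of $\pi$ is $\lambda_{t(\fm)}$.

So $h_\pi$ has trace $1$ on $S(\fm)$ and trace $0$ on the other terms of
\eqref{Inv}. Now apply (a) to each term. For the last assertion, note that the
traces of the elements $\tau$ with $r\ge1$ determine a semisimple representation
of $W_F$.

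(c) If $\pi$ is generic, use (a). Otherwise $\fm$ contains two linked segments,
\cite[Theorem 9.7]{Ze}. Choose $t$ minimal among the $t(\fm')$ with
$\fm'\succ\fm$. By minimality, every $\fm'\succ\fm$ with $t(\fm')=t$ has
$a_{\fm'}<0$. Let $h$ have trace $1$ on $\lambda_t$ and trace $0$ on all other
irreducible representations of $K$. If \eqref{Main} held for $\pi$ and $h$, then
(a) and \eqref{Inv} would give
\[
\sum_{\fm'\succ\fm,\ t(\fm')=t}a_{\fm'}
\big([\gr_k\WD(S(\fm'))]-[\gr_k\WD(\pi)]\big)=0
\]
for all $k$. The dimension of $\gr_k\WD(S(\fm'))$ depends only on $t$. So $N$
would have the same Jordan type on $\WD(S(\fm'))$ and on $\WD(\pi)$. But an
elementary operation strictly increases the sum of the squares of the sizes of the
Jordan blocks.
\end{proof}

\section{Relation to the monodromy filtration of the nearby cycles}\label{Mono}

The logarithm of the unipotent part of inertia is a nilpotent map
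$N:\Psi(\lambda)\to\Psi(\lambda)(-1)$. It defines a filtration of the perverse
sheaf $\Psi_\tau(\lambda)[\delta]$. The functions of Theorem \ref{T3} are
\[
\tilde\phi^k_{\tau,h}=(-1)^\delta\sum_\lambda\tr(h^\vee|\lambda)\,
\big[\gr_k(\Psi_\tau(\lambda)[\delta])\big]_1 .
\]

\begin{proof}[Proof of Theorem \ref{T3}{\rm(a)}]
Let $d=1$. Over $\bar\kappa$ there is only one $\varpi$-divisible $\cO$-module
with a given Newton polygon. It is therefore minimal, so $\cK=\cK^\mn$ and $\mn_!$
is the identity.

Let $A$ be a pure perverse sheaf of weight $w$. On the leaf of type $b$ it lives
in degrees $\le-\delta_b$, so its stalks there have Frobenius weights
$\le w-\delta_b$. Thus $[A]$ has weights $\le w$ in our sense. The same argument
applies to $DA$, so $[A]\in\cP_w$.

It remains to see that $\gr_k(\Psi_m[\delta])$ is pure of weight $\delta+k$.
Boyer, \cite{Boyer}, proves this for the nearby cycles on the varieties of
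\cite{HT} with Drinfeld level structure. Perversity and purity are preserved by
the finite map to maximal level. The special fibre at maximal level maps smoothly
onto that of $\cB_m$, since all its Newton strata are nonempty. This proves the
claim.

Faltings' duality, \cite{Fa}, identifies the stacks for $d=1$ and $d=n-1$. After a
finite extension of $F$, it also identifies their torsors of level structures, up
to the inverse transpose. So the same argument applies to $d=n-1$.
\end{proof}

\begin{lem}\label{Support}
For any $d$ and $k\ge1$, the support of $\gr_k(\Psi_m[\delta])$ has dimension at
most $\delta-k$.
\end{lem}

\begin{proof}
We show that the support has codimension at least $k$ in the special fibre of a
smooth affine chart $U$. Extend $F$, and apply \cite{dJ} to the components of the
normalization of $U$ in the torsor $u$. This gives a proper, generically finite
map $g:U'\to U$ with $U'$ strictly semistable. By the trace map, $\Psi_m|_U$ is a
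direct summand of $Rg_*R\psi_{U'}\Ql$, compatibly with $N$.

On the open set where at most $k$ components of the special fibre of $U'$ meet,
$N^k$ vanishes on $R\psi_{U'}\Ql$, \cite[\S3]{Il2}. The image of the complement is
closed of codimension at least $k$. Away from this image $N^k=0$ on $\Psi_m$, and
so $\gr_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}{\rm(b)}]
Assume that the identity holds for $\tilde\phi^4$ and all tempered $\pi$. Fix
$\tau$ with $r=1$. Consider
\[
\pi=\pi_0\times\chi_1\times\dots\times\chi_{n-4},
\]
where $\pi_0$ is $\St_4$ or $\St_2\times\St_2$, and $\chi_i$ is the unramified
unitary character with $\chi_i(\varpi)=z_i$. Choose $h$ such that
$\tr(h^\vee|\lambda)$ is $1$ for one $\lambda$ and $0$ for all others, and such
that $\tr(h|\pi)\ne0$ for $\pi_0=\St_4$. Put
$A=\gr_4(\Psi_\tau(\lambda)[\delta])$ and $x=[A]$. Our assumption gives, for
$j\ge1$,
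\begin{equation}\label{False}
(-1)^\delta\langle x,\pi\rangle_j=
q^{j\delta/2}\,\tr(\tau^j|\gr_4\Lambda^d\WD(\pi))\,\tr(h|\pi).
\end{equation}
Both sides are Laurent polynomials in the $z_i$. We compare the coefficients of
$(z_1\cdots z_{d-2})^j$.

On the right, the coefficient is
$q^{j\delta/2}\tr(\tau^j|\gr_4\Lambda^2\WD(\pi_0))\tr(h|\pi)$. The space
$\gr_4\Lambda^2\WD(\pi_0)$ is a line for $\pi_0=\St_4$, and is zero for
$\pi_0=\St_2\times\St_2$.

On the left we use \eqref{Cass} and the formula for induced characters, \cite{vD}:
\[
|D_G(\gamma)|^{1/2}\Theta_\pi(\gamma)=\sum|D_{\GL_4}(\gamma_0)|^{1/2}
\Theta_{\pi_0}(\gamma_0)\prod_iz_i^{v(t_i)}.
\]
The sum runs over the classes $(\gamma_0,t_1,\dots,t_{n-4})$ of
$\GL_4(F)\times(F^\times)^{n-4}$ that are conjugate to $\gamma$ in $G$. So a
polygon $b$ contributes to our coefficient only if it has at least $d-2$ slopes
$1$ and at least $n-d-2$ slopes $0$. The remaining slopes $\nu_1,\dots,\nu_4$ have
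sum $2$, and
\[
\delta_b=\delta-4+\sum_{1\le i<i'\le4}|\nu_i-\nu_{i'}|.
\]
By Lemmas \ref{Dim} and \ref{Support}, $x_b=0$ if $\delta_b>\delta-4$. So only the
polygon $b$ with $\nu_1=\dots=\nu_4=\frac12$ contributes.

For this $b$ the leaves have dimension $\delta-4$. The support of $A$ therefore
contains only finitely many of them, each dense in an irreducible component. On
these leaves the perverse sheaf $A$ is concentrated in degree $4-\delta$. Each
leaf corresponds to a single, finite, $K_b$-orbit in $Z_b$. By \eqref{xb},
$x_b=\pm V$ for a genuine representation $V$ of $\Gamma_b$.

We have $J_b=\GL_{d-2}(F)\times\GL_2(Q)\times\GL_{n-d-2}(F)$, where $Q$ is the
quaternion division algebra over $F$. By the character formula above, the
coefficient on the left of \eqref{False} is
\[
\pm q^{j\delta_b/2}\tr(\Phi^j|W(\pi_0)),\qquad
W(\pi_0)=\big(V\otimes(I\boxtimes\rho_0\boxtimes I')\big)^{K_b}.
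\]
Here $I$ and $I'$ are the principal series $1\times\dots\times1$. The
representation $\rho_0$ of $\GL_2(Q)$ is the Steinberg representation if
$\pi_0=\St_4$, and the principal series $1\times1$ if $\pi_0=\St_2\times\St_2$.

Comparing coefficients gives $W(\St_4)\ne0$. It also shows that all powers
$\Phi^j$, $j\ge1$, have trace zero on $W(\St_2\times\St_2)$, so this space
vanishes. But the Steinberg representation of $\GL_2(Q)$ is a quotient of an
unramified principal series, and all of these have the same restriction to
$\GL_2(\cO_Q)$. Hence $\dim W(\St_4)\le\dim W(\St_2\times\St_2)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} J. Arthur, L. Clozel, \emph{Simple algebras, base change, and the
advanced theory of the trace formula}, Ann. of Math. Stud. 120, 1989.
\bibitem{Ba} A. I. Badulescu, Jacquet--Langlands et unitarisabilit\'e,
\emph{J. Inst. Math. Jussieu} 6 (2007).
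\bibitem{Be} V. Berkovich, Vanishing cycles for formal schemes II,
\emph{Invent. Math.} 125 (1996).
\bibitem{BDK} J. Bernstein, P. Deligne, D. Kazhdan, Trace Paley--Wiener theorem
for reductive $p$-adic groups, \emph{J. Analyse Math.} 47 (1986).
\bibitem{Boyer} P. Boyer, Monodromie du faisceau pervers des cycles \'evanescents
de quelques vari\'et\'es de Shimura simples, \emph{Invent. Math.} 177 (2009).
\bibitem{Ca} W. Casselman, Characters and Jacquet modules, \emph{Math. Ann.} 230
(1977).
\bibitem{Dat} J.-F. Dat, Th\'eorie de Lubin--Tate non-ab\'elienne et
repr\'esentations elliptiques, \emph{Invent. Math.} 169 (2007).
\bibitem{DKV} P. Deligne, D. Kazhdan, M.-F. Vign\'eras, Repr\'esentations des
alg\`ebres centrales simples $p$-adiques, in \emph{Repr\'esentations des groupes
r\'eductifs sur un corps local}, Hermann, 1984.
\bibitem{vD} G. van Dijk, Computation of certain induced characters of $p$-adic
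groups, \emph{Math. Ann.} 199 (1972).
\bibitem{Fa} G. Faltings, Group schemes with strict $\cO$-action,
\emph{Mosc. Math. J.} 2 (2002).
\bibitem{FS} L. Fargues, P. Scholze, Geometrization of the local Langlands
correspondence, arXiv:2102.13459.
\bibitem{Fu} K. Fujiwara, Independence of $\ell$ for intersection cohomology
(after Gabber), \emph{Adv. Stud. Pure Math.} 36 (2002).
\bibitem{GH} U. G\"ortz, T. Haines, The Jordan--H\"older series for nearby cycles
on some Shimura varieties and affine flag varieties, \emph{J. reine angew. Math.}
609 (2007).
\bibitem{HT} M. Harris, R. Taylor, \emph{The geometry and cohomology of some
simple Shimura varieties}, Ann. of Math. Stud. 151, 2001.
\bibitem{Il} L. Illusie, D\'eformations de groupes de Barsotti--Tate,
\emph{Ast\'erisque} 127 (1985).
\bibitem{Il2} L. Illusie, Autour du th\'eor\`eme de monodromie locale,
\emph{Ast\'erisque} 223 (1994).
\bibitem{dJ} A. J. de Jong, Smoothness, semi-stability and alterations,
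\emph{Publ. Math. IH\'ES} 83 (1996).
\bibitem{KL} D. Kazhdan, G. Lusztig, Representations of Coxeter groups and Hecke
algebras, \emph{Invent. Math.} 53 (1979).
\bibitem{Ko} R. Kottwitz, On the $\lambda$-adic representations associated to some
simple Shimura varieties, \emph{Invent. Math.} 108 (1992).
\bibitem{LNV} E. Lau, M.-H. Nicole, A. Vasiu, Stratifications of Newton polygon
strata and Traverso's conjectures for $p$-divisible groups, \emph{Ann. of Math.}
178 (2013).
\bibitem{La} G. Laumon, Transformation de Fourier, constantes d'\'equations
fonctionnelles et conjecture de Weil, \emph{Publ. Math. IH\'ES} 65 (1987).
\bibitem{LH} S. D. Li-Huerta, The local Langlands correspondence for $\GL_n$ over
function fields, arXiv:2106.05381.
\bibitem{Oo} F. Oort, Minimal $p$-divisible groups, \emph{Ann. of Math.} 161
(2005).
\bibitem{RZ} M. Rapoport, T. Zink, A finiteness theorem in the Bruhat--Tits
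building: an application of Landvogt's embedding theorem, \emph{Indag. Math.} 10
(1999).
\bibitem{SZ} P. Schneider, E.-W. Zink, $K$-types for the tempered components of a
$p$-adic general linear group, \emph{J. reine angew. Math.} 517 (1999).
\bibitem{Sch1} P. Scholze, The Local Langlands Correspondence for $\GL_n$ over
$p$-adic fields, \emph{Invent. Math.} 192 (2013). Numbering as in arXiv:1010.1540.
\bibitem{Sch2} P. Scholze, The Langlands--Kottwitz method and deformation spaces
of $p$-divisible groups, \emph{J. Amer. Math. Soc.} 26 (2013).
\bibitem{SS} P. Scholze, S. W. Shin, On the cohomology of compact unitary group
Shimura varieties at ramified split places, \emph{J. Amer. Math. Soc.} 26 (2013).
\bibitem{Shin} S. W. Shin, On the cohomology of Rapoport--Zink spaces of EL-type,
\emph{Amer. J. Math.} 134 (2012).
\bibitem{TY} R. Taylor, T. Yoshida, Compatibility of local and global Langlands
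correspondences, \emph{J. Amer. Math. Soc.} 20 (2007).
\bibitem{Va} Y. Varshavsky, Lefschetz--Verdier trace formula and a generalization
of a theorem of Fujiwara, \emph{Geom. Funct. Anal.} 17 (2007).
\bibitem{Yu} C.-F. Yu, On finiteness of endomorphism rings of abelian varieties,
\emph{Math. Res. Lett.} 17 (2010).
\bibitem{Ze} A. Zelevinsky, Induced representations of reductive $p$-adic groups
II, \emph{Ann. Sci. \'Ecole Norm. Sup.} 13 (1980).
\bibitem{Zhu} X. Zhu, Tame categorical local Langlands correspondence,
arXiv:2504.07482.
\end{thebibliography}
\end{document}
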